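\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,tikz,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Ordered $\theta$-Graphs Admit No Competitive Local Routing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the short paths in an ordered $\theta$-graph cannot be found locally. In this graph the vertices arrive one at a time, and each is joined to the nearest earlier vertex in each of $m$ cones. For $m\geq 7$ it is a spanner, and its spanning ratio tends to~1 as $m$ grows. We prove that for every $m\geq7$ there is a constant $c>0$ such that every local routing algorithm has routing ratio at least $n^c$ on ordered $\theta$-graphs with $m$ cones and $n$ vertices, for all large $n$. The algorithm may be randomized, may use unlimited memory, and may know which endpoint of each incident edge arrived first. For odd $m$ it may also know the exact position in the insertion order of every vertex it sees. In contrast, unordered $\theta$-graphs have a memoryless routing algorithm whose ratio tends to~1.
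\end{abstract}

\section{Introduction}

A geometric graph has points in the plane as its vertices, and each edge is weighted by its Euclidean length. Its \emph{spanning ratio} is the largest factor by which the shortest path between two vertices $s$ and $t$ exceeds $|st|$. Graphs with bounded spanning ratio are called \emph{spanners}~\cite{NS07}. A message that travels through a spanner must still find a short path. A \emph{local routing algorithm} does this knowing only the source, the destination, and the neighbours of the vertices it has visited. Its \emph{routing ratio} is the worst case ratio of the distance it travels to $|st|$, and it is \emph{competitive} if this ratio is bounded by a constant.

The $\theta$-graph of Clarkson~\cite{C87} and Keil~\cite{K88} is the standard example of a spanner on which routing is easy. The plane around each vertex is divided into $m$ cones of aperture $\theta=2\pi/m$, and the vertex is joined to the nearest vertex in each cone, measured along the bisector. For $m\geq7$, always taking the edge in the cone that contains the destination gives routing ratio at most $1/(1-2\sin(\theta/2))$~\cite{RS91}.

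Bose, Gudmundsson and Morin~\cite{BGM04} introduced the \emph{ordered} $\theta$-graph, in which a vertex considers only the vertices inserted before it. Every insertion order gives spanning ratio at most $1/(1-2\sin(\theta/2))$ for $m\geq7$, and suitable orders give logarithmic degree or logarithmic diameter. Bose, Morin and van Renssen~\cite{BMR16} determined the spanning ratio for even $m\geq8$ and showed that it is unbounded for $3\leq m\leq 6$. They singled out routing as the more important of their open problems. Van Renssen and Sakaguchi~\cite{RS25} recently showed that no deterministic memoryless local algorithm always reaches the destination. They also gave an algorithm that uses constant memory and the insertion ranks of the vertices, and arrives after $O(n)$ hops. This left open whether competitive routing is possible. We show that it is not.

\begin{theorem}\label{thm:main}
For every $m\geq7$ there is a constant $c>0$ such that, for all sufficiently large $n$, every local routing algorithm has routing ratio at least $n^c$ on ordered $\theta$-graphs with $m$ cones and $n$ vertices. This holds for randomized algorithms with unlimited memory. If $m$ is odd, it also holds for algorithms that see insertion ranks.
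\end{theorem}

Since these graphs are spanners, the same bound holds, up to a constant factor, relative to the shortest path in the graph. A depth-first search restricted to a disk of radius $O(|st|)$ around $s$ has routing ratio $O(n)$, so the optimal routing ratio is $n^{\Theta(1)}$ (see Table~\ref{tab:summary}).

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
& Spanning ratio & Optimal routing ratio\\
\hline\hline
$\theta$-graph & $1+O(\theta)$~\cite{RS91} & $1+O(\theta)$~\cite{RS91}\\
\hline
Ordered $\theta$-graph & $1+O(\theta)$~\cite{BGM04} & $n^{\Theta(1)}$ (Theorem~\ref{thm:main})\\
\hline
\end{tabular}
\caption{Spanning and routing ratios for a fixed number $m\geq7$ of cones.}
\label{tab:summary}
\end{table}

Competitive routing is also known to be impossible on arbitrary triangulations~\cite{BM04} and on $\theta_6$-graphs with obstacles~\cite{BFRV17}. Those settings allow one to build a maze. Here there are no obstacles, and every vertex has an edge in every cone that contains an earlier vertex.

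In our construction the destination is attached to a path of hidden vertices, which descends to a random point of a fractal curve. Each hidden vertex has edges in many cones, and any of them could give it away. We put a dense cluster of points in each such cone and insert the hidden vertex at a random moment during the insertion of the cluster, so that its edge ends at an unpredictable point. The main difficulty is to keep all later vertices from choosing a hidden one. Once this is done, an algorithm must either search the clusters or tour the curve, and both are expensive. Fractal curves were used before to prove that $\beta$-skeletons~\cite{E02} and odd Yao-Yao graphs~\cite{JLZ18} are not spanners. The use of a random instance against randomized algorithms is due to Yao~\cite{Y77}.

\section{Preliminaries}

Fix $m\geq7$, so that $\theta<\pi/3$. All constants, including those in $O$-notation, depend only on $m$. We take cones to be closed, and we rotate the plane so that the bisector of one cone, the \emph{down cone}, points straight down. The \emph{rays} of a point are the boundaries of its cones, and their directions are the \emph{ray directions}. The reverse of a ray direction is a bisector if $m$ is odd and a ray direction if $m$ is even. A ray direction is either horizontal, which happens only for $m\equiv2\pmod 4$, or makes an angle of at least $\theta/4$ with the $x$-axis.

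A point $p$ \emph{precedes} a point $q$ in a cone if the projection of $p$ onto the direction of the bisector is strictly smaller than that of $q$. We use this relation also for points outside the cone. A vertex is \emph{older} than another if it is inserted earlier. In the ordered $\theta$-graph, each vertex \emph{chooses}, in each cone, the older vertex of that cone that precedes all the others, and is joined to it by an undirected edge. Our final point sets are in general position, so there are no ties.

A local routing algorithm knows $n$, $s$ and $t$. On visiting a vertex, it learns the coordinates of its neighbours and which of them are older. It may remember everything it has seen. It is \emph{rank-aware} if it also learns the position in the insertion order of every vertex it sees. For a randomized algorithm we measure the expected distance travelled.

Let $\Lambda$ be the rhombus with \emph{tips} $(\pm1,0)$ and other corners $(0,\pm\tan(\theta/8))$. A \emph{lens} is a similar image of $\Lambda$, and its \emph{axis} joins its tips.

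\begin{observation}\label{obs:lens}
If two lenses have disjoint axes on a common line, then every segment joining the lenses makes an angle of at most $\theta/8$ with that line.
\end{observation}

\subsection{Gadgets}

A \emph{gadget} consists of finitely many \emph{posts} and \emph{hubs}, which are points, and \emph{pads}, which are closed disks, all contained in $\Lambda$. The posts and the points of the pads are the \emph{fixed points}. Pads will become the dense clusters, and hubs are the possible hidden vertices.

The posts and hubs are linearly ordered by age. The hubs form a rooted forest in which children are older than their parents. Each leaf has an older post as its \emph{anchor}. The anchors of the leaves are the centres of pairwise disjoint disks in $\Lambda$, and the sum of the radii of these disks is the \emph{weight} of the gadget.

Each hub has one \emph{main} cone, and each of its other cones is either \emph{screened} or \emph{open}. There is one pad for each screened cone. The hub \emph{owns} this pad, and the pad has the age of the hub. The main cone and each screened cone come with a closed \emph{triangle} contained in $\Lambda$, cut from the cone by a line perpendicular to its bisector.

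A fixed point $v$ is \emph{shielded} from a point $z$ if every cone of $v$ that contains $z$ has in its interior a post that is older than $v$ and precedes $z$. We require the following, for every hub $z$.
\begin{description}
\item[(G1)] The roots lie strictly above the $x$-axis. All other hubs and all fixed points lie strictly below it. No open cone contains a downward direction.
\item[(G2)] The triangle of a screened cone has its pad in its interior. The triangle of the main cone has the children of $z$, or its anchor, in its interior. All descendants of $z$ lie in the interior of the main cone, and there each child precedes its own descendants.
\item[(G3)] Apart from the anchor of $z$, no fixed point older than $z$ lies in a triangle or an open cone of $z$.
\item[(G4)] Every fixed point that is not older than $z$ is shielded from $z$.
\item[(G5)] For every cone other than the down cone, some post is older than all hubs and precedes all hubs in that cone.
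\end{description}
A gadget has \emph{size} $S$ if it has at most $S$ posts, hubs and pads in total, and every pad has radius at least $1/S$.

\begin{lemma}\label{lem:reduce}
There is a constant $c_0$ with the following property. If a gadget of size $S$ and weight $K\geq8$ exists, then for all $n\geq c_0S^7$, every rank-aware algorithm has routing ratio $\Omega(K)$ on ordered $\theta$-graphs with $n$ vertices.
\end{lemma}

\begin{proof}
Replace each pad by $P$ of its interior points, at pairwise distance $\Omega(1/(S\sqrt P))$, where $P$ is specified below. These points and the posts are the \emph{fixed vertices}. All conditions survive a small perturbation, so we may assume general position. Number the points of each pad so that, in the cone it screens, points with higher numbers precede points with lower numbers.

In the order of the gadget, replace each hub $z$ by the following sequence: the first points of its pads, an empty slot $(z,1)$, the second points of its pads, an empty slot $(z,2)$, and so on. Choose a leaf with probability proportional to the radius of the disk of its anchor. The \emph{chain} consists of this leaf and its ancestors. Choose $i\in\{1,\dots,P\}$ uniformly, and insert each hub $z$ of the chain in slot $(z,i)$. The other hubs are not inserted. The source $s$ is any fixed post. The destination $t$ is inserted last, at a constant height above the origin such that $\Lambda$ lies in the interior of its down cone. Thus $|st|=O(1)$.

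We fill all other slots with dummy vertices. We also insert a dummy $d$ at the very beginning, followed by enough dummies to bring the total to $n$. The dummies lie very far out on a generic half-line from the origin, with $d$ nearest to the origin. A fixed vertex has all dummies in one cone, where $d$ precedes the others. Any other dummy has $\Lambda$ in the same cone as $d$, where $d$ precedes all of $\Lambda$. Hence $d$ is the only dummy adjacent to a fixed vertex, and such an edge is longer than $K$. The ranks of $d$, $t$ and the fixed vertices do not depend on the random choices.

By (G1), $t$ chooses the root of the chain and no fixed vertex. By (G4), no fixed vertex chooses a hub. By (G2) and (G3), the only fixed vertices chosen by a hub are its anchor and the $i$-th points of its pads. Call the anchor of the chain and the $i$-th points of all pads \emph{special}. Every fixed vertex therefore has a list of neighbours, independent of the random choices, that it shows whenever it is not special.

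Fix the random bits of the algorithm and run it on these lists, for as long as the length of its walk is at most $K/8$. This walk stays on fixed vertices. To visit an anchor it must cross a radius of its disk, unless that disk contains $s$. So the disks of the visited anchors have total radius at most $K/8+1\leq K/4$. The walk also visits at most $S(1+O(KS\sqrt P))$ points of pads. As $K\leq S$, this is at most $P/4$ for some $P=O(S^6)$. With probability at least $1/2$ the walk thus contains no special vertex. In that case the real run begins with this walk and has length more than $K/8$. The expected length is at least $K/16$, and averaging over the random bits shows that one instance attains this bound. The construction needs $O(SP)$ vertices.
\end{proof}

It remains to construct gadgets whose weight is polynomial in their size.

\subsection{The Trench}\label{sec:trench}

We will increase the weight by placing small copies of a gadget along a curve that is longer than the axis of $\Lambda$. Everything in this subsection depends only on~$m$.

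Take a small regular $m$-gon whose corners lie on the rays of its centre $o$. Let $L$, $M$ and $R$ be its three lowest sides, from left to right. Place it so that the upper endpoints of $L$ and $R$ lie on the $x$-axis, symmetrically about the origin. As $3\theta/2<\pi/2$, the centre lies above the axis. The three sides and the axis bound a trapezoid, the \emph{trench}. Let $A$ and $B$ be the two half-lines of the axis outside the trench (see Figure~\ref{fig:trench}).

The sets $A,L,M,R,B$ are the \emph{walls}, and the closed region below them is the \emph{ground}. The downward unit normal $n_W$ of a wall $W$ is the bisector of a cone. Heights and depths relative to $W$ are measured perpendicular to $W$. Let $Q$ be the intersection of the closed half-planes above the lines of $L$, $M$ and $R$. This convex set meets the ground exactly in $L\cup M\cup R$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
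\fill[black!10] (-3.2,0)--(-1.309,0)--(-0.5,-0.588)--(0.5,-0.588)--(1.309,0)--(3.2,0)--(3.2,-1.05)--(-3.2,-1.05)--cycle;
\draw[thick] (-3.2,0)--(-1.309,0)--(-0.5,-0.588)--(0.5,-0.588)--(1.309,0)--(3.2,0);
\draw[dashed] (-0.425,-0.588)--(0,0.72)--(0.425,-0.588);
\fill (0,0.72) circle (0.025) node[above] {$z_M$};
\fill (-0.168,0.72) circle (0.025) node[left] {$z_L$};
\fill (0.168,0.72) circle (0.025) node[right] {$z_R$};
\node at (-2.3,-0.2) {$A$}; \node at (2.3,-0.2) {$B$};
\node at (-1.05,-0.45) {$L$}; \node at (1.05,-0.45) {$R$};
\node at (0,-0.8) {$M$};
\end{tikzpicture}
\caption{The ground, the five walls, the three top hubs, and the main cone of $z_M$.}
\label{fig:trench}
\end{figure}

For $W\in\{L,M,R\}$, define the \emph{top hub} $z_W=o+\lambda_Wn_W$, where $\lambda_M=\lambda$ and $\lambda_L=\lambda_R=\lambda/\cos\theta$ for a small $\lambda>0$. The top hubs have equal heights. The main cone of $z_W$ is the one with bisector $n_W$. Each downward ray of $z_W$ bounds two cones, and we call the one on the side away from $n_W$ its \emph{outer} cone.

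A ray from $p$ \emph{hits} at $q$ if $q$ is the first point of the ground on it after $p$. For a cone bounded by this ray, $T(p,q)$ denotes the triangle cut from the cone by the line through $q$ perpendicular to the bisector.

\begin{lemma}\label{lem:trench}
For sufficiently small $\lambda$ the following hold.
\begin{enumerate}
\item[(a)] The main cone of $z_W$ meets the line of $W$ in a segment $W'$ in the interior of $W$, and $|L'|+|M'|+|R'|$ exceeds the width of the trench. Each downward ray of $z_W$ hits at an interior point $q$ of a wall, and the triangle $T(z_W,q)$ in its outer cone meets the ground only in $q$. Seen from $q$, all top hubs are at an angle of less than $\theta/4$ from the reversed ray.
\item[(b)] Let $p$ be an interior point of a wall $W$, and let $C$ be a cone of $p$ whose directions point strictly above the line of $W$. Either $C$ meets the ground only in $p$, or a ray of $C$ hits another side of the trench at a point $q$ such that $T(p,q)\subset C$ meets the ground only in $p$ and $q$.
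\end{enumerate}
\end{lemma}

\begin{proof}
We write $q'$ for the third corner of the triangle.

(a) Let $\alpha$ be the inradius of the polygon. First consider a ray of $z_W$ that has the direction from $o$ to a corner of the trench. It makes an angle $(j+1/2)\theta$ with $n_W$, where $0\leq j\leq2$. Let $W_0=W,W_1,\dots$ be the consecutive walls of the trench on this side of $n_W$. The ray hits $W_j$ near its far end, at distance $(\alpha-\lambda_W\cos j\theta)/\cos(\theta/2)$. The point $q'$ lies at the same distance on the next ray. For $i\in\{j+1,j+2\}$ such that $W_i$ exists, we have $i\leq2$ and
\[
\langle q'-o,n_{W_i}\rangle=\lambda_W\cos i\theta+\alpha-\lambda_W\cos j\theta<\alpha .
\]
Also, $q'$ is close to a corner of the polygon that lies on none of the other walls of the trench. So both $q'$ and $z_W$ lie in the interior of $Q$, as required. The other downward rays hit $A$ or $B$, and then $z_W$ and $q'$ lie above the axis. The remaining claims follow by letting $\lambda$ tend to~0.

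(b) For $W\in\{A,B\}$ the first alternative holds. Otherwise, each half-line from $p$ in $C$ leaves the trench either through its top, never to return, or through a wall. Suppose, by symmetry, that one leaves through a wall on the right. Then so does the clockwise ray of $C$, at a point $q$. Measuring directions from the positive $x$-axis, $q-p$ has direction in $[-\theta,\theta]$. Hence $q'-p$ has direction in $[0,2\theta]$, which puts $q'$ strictly above the line of $L$. Moreover, $q'-q$ has direction in $[\pi/2-\theta/2,\pi/2+3\theta/2]\subset(\theta,\pi)$, which puts $q'$ strictly above the lines of $M$ and $R$. So $q'$ lies in the interior of $Q$, as does the open segment $pq$.
\end{proof}

We make the polygon small enough that all these triangles lie in the interior of $\Lambda$. We then move the top hubs horizontally by tiny generic amounts, which preserves Lemma~\ref{lem:trench} and slides their hit points along the walls. As a result, no line in a ray direction joins a top hub or one of its hit points to a hit point of another top hub, unless it is the line of a wall. In particular, the hit points are distinct.

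The \emph{landmarks} are the corners of the trench, the top hubs, and their hit points. We choose disjoint closed segments $\sigma_1,\dots,\sigma_r$, the \emph{strips}, in the interiors of $A\cap\Lambda$, $L'$, $M'$, $R'$ and $B\cap\Lambda$. Every wall gets a strip, the strips of a wall are numbered consecutively, and their total length is $2+3\gamma$ for some $\gamma>0$. By avoiding finitely many points, we ensure the following.
\begin{description}
\item[(S1)] A line through a landmark in a ray direction meets no strip to which it is not parallel.
\end{description}
Let $\rho$ be a ray direction not parallel to a strip $\sigma$. By (S1), the rays in direction $\rho$ from the points of $\sigma$ behave alike. They all enter the ground at once, or they all \emph{escape} without meeting it again, or they all hit the same wall. In the last case their hit points form a \emph{shadow} of $\sigma$, which contains no landmark. Cutting the strips into short pieces, with negligible loss of length, gives a second property.
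\begin{description}
\item[(S2)] Seen from any point of its shadow in direction $\rho$, a strip lies within an angle $\theta/4$ of $-\rho$.
\end{description}

\begin{lemma}\label{lem:static}
There is a finite set of \emph{static posts} in $\Lambda$, strictly below the walls, with the following properties.
\begin{enumerate}
\item[(a)] In every cone other than the down cone, a static post precedes all strips and top hubs.
\item[(b)] If a ray from a point of a strip is not parallel to the strip and does not escape, then both cones that it bounds have a static post in their interior.
\item[(c)] Let $q\in\Lambda$ lie on a wall not collinear with $W$. If the cone of $q$ with bisector $n_W$ meets a strip of $W$, then it has in its interior a static post strictly above the line of $W$.
\end{enumerate}
These properties persist when the strips are replaced by small neighbourhoods and the apices are moved slightly.
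\end{lemma}

\begin{proof}
By compactness it suffices to find, in each instance, a suitable point of $\Lambda$ in the interior of the ground. For (a), take a point near a tip of $\Lambda$, or near its lowest corner if the bisector points straight up. This works because a non-vertical bisector makes an angle of at least $\theta/2$ with the vertical. For (b), take points on both sides of the ray, just after it enters the ground.

For (c), note that a segment between two wall points has inclination at most $\theta<\pi/2-\theta/2$. So $W$ is $L$ or $R$, say $L$. Let $p$ be a strip point in the cone. Then $q$ is higher than $p$ and above the line of $L$, so $q\in R\cup B$. Let $y$ be the common corner of $M$ and $R$. Seen from $q$, the angle of $y$ below the leftward horizontal exceeds that of $p$ and is at most $\theta$. The cone extends to the angle $\pi/2-\theta/2$, so $y$ lies in its interior. Since $y$ is above the line of $L$, a point just below $y$ will do.
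\end{proof}

\section{An Odd Number of Cones}\label{sec:odd}

Let $m$ be odd. When we assemble copies of a gadget, a ray from one copy may pass through an older copy and expose a hub there. We will delete such copies, and we need to control how many are lost.

A ray of a hub is \emph{live} if it bounds an open cone. A ray of a fixed point $v$ is \emph{live} if one of the two cones it bounds has no post older than $v$ in its interior. A \emph{band} is the closed region between two parallel lines. Let $w(\rho)$ be the width of the axis of $\Lambda$, measured perpendicular to $\rho$. A gadget has \emph{type} $(N,a,b)$ if the following hold for every non-horizontal ray direction $\rho$:
\begin{itemize}
\item the live rays of hubs in direction $\rho$ are covered by at most $N$ bands of total width at most $a\,w(\rho)$;
\item the live rays of fixed points in direction $\rho$ are covered by at most $N$ bands of total width at most $b\,w(\rho)$.
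\end{itemize}

We use one operation repeatedly. Let $x$ lie on a ray of a hub $z$ with unit direction $\rho$, let $C$ be a cone bounded by this ray, and let $\nu$ be the unit normal of the ray pointing into $C$. Given a tiny $\tau>0$, to \emph{screen $C$ at $x$} is to give it the pad with centre $x+\tau\nu$ and radius $\tau/2$, and the triangle that extends $2\tau$ beyond $x$ along the bisector. The \emph{blocker} of this pad, when we use one, is a post at $x-\tau(h\rho+\nu)$, where $h$ is a large constant. It lies outside $C$. Seen from any point of the pad, it lies within an angle $\theta/4$ of $-\rho$.

\begin{lemma}\label{lem:base}
There is a gadget of positive weight.
\end{lemma}

\begin{proof}
Take one hub at $(0,y)$, for a small $y>0$. Its main cone is the down cone, with the triangle extending to depth $2y/3$ below the axis, and its anchor is $(0,-y/2)$. For each downward ray, screen its outer cone at depth $y$ below the axis and add the blocker. Add posts near the tips and the lowest corner of $\Lambda$, and make all posts older than the hub. Each screened triangle reaches depth $y-O(\tau)$ only near its own pad, which gives (G3) for small $\tau$. The blockers give (G4). The other conditions are immediate.
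\end{proof}

\begin{lemma}\label{lem:step}
There are constants $\varepsilon,D>0$ with the following property. Given a gadget of weight $K$, size $S$ and type $(N,a,b)$, where $0<a\leq b\leq\varepsilon$, there is a gadget of weight at least $(1+\gamma)K$, size $N'S$ and type $(N',a,b+Da)$. Here $N'$ depends only on $m$, $N$ and $a$.
\end{lemma}

\begin{proof}
Let $\xi_1$ be a sufficiently small constant multiple of $(a/N)^2$. Put $\xi_{i+1}=\xi_i^4$ and $\tau=\xi_{r+1}^3/S$. For a wall $W$ whose first strip is $\sigma_i$, put $\eta_W=\sqrt{\xi_i}$. Disjoint compact sets from Section~\ref{sec:trench} are a constant distance apart, which is much more than $\sqrt{\xi_1}$.

\medskip\noindent\textbf{Copies.}
Cover all but $O(\xi_i)$ of the length of each strip $\sigma_i$ by disjoint closed segments of length $2\xi_i$. Make each segment the axis of a scaled copy of the given gadget, rotated so that the downward direction becomes the normal of the wall. This rotation permutes the cones. Add the static posts and the top hubs. The children of $z_W$ are the roots of the copies on $W$. Its main triangle ends beyond these children and above $W$.

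The static posts and the blockers below are oldest. Next come the objects on $\sigma_r$, then those on $\sigma_{r-1}$, and so on up to $\sigma_1$. The top hubs are newest. Within a strip we order objects by their age in the given gadget, and break ties by copy.

\medskip\noindent\textbf{Pads.}
For each downward ray of a top hub, screen its outer cone at depth $\sqrt{\xi_1}$ below the wall that it hits, and add the blocker. We call these the \emph{near pads}. The cones of a top hub that have no downward ray are open.

Now let $z$ be a hub in a copy on $\sigma_k$, and let $C$ be an open cone of $z$. If the translates of $C$ to the points of $\sigma_k$ meet the ground only in their apices, then $C$ stays open. Otherwise Lemma~\ref{lem:trench}(b) gives a ray of $C$ that hits a wall $W$. Suppose that $z$ is the $j$-th newest of the $j^*\leq S/\xi_r$ hubs on $\sigma_k$. We screen $C$ at the point $x$ of this ray whose depth below $W$ is
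\begin{equation}\label{eq:depth}
\eta_W(1+k/r)+\xi_{r+1}\,j/j^* .
\end{equation}
This gives a \emph{far pad} and a \emph{far triangle} of $\sigma_k$. Far pads have no blockers. They lie deeper than all lenses on $W$. Of two hubs with far pads below $W$, the older one has its point $x$ deeper by at least $\xi_{r+1}\xi_r/S$, which is much more than $\tau$.

Lemma~\ref{lem:trench}(b) and Observation~\ref{obs:lens} give the following.
\begin{description}
\item[$(*)$] A cone of $z$ that stays open meets no lens of another copy, and meets the ground only within distance $O(\xi_k)$ of $z$. The same holds for a far triangle, apart from its portion within distance $O(\eta_W)$ of $x$.
\end{description}

\medskip\noindent\textbf{Deletion.}
Delete a copy on $\sigma_i$, together with its far pads, if for some $k<i$ its lens meets
\begin{enumerate}
\item a ray of a fixed point of a copy on $\sigma_k$ that is live in that copy,
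\item a ray of a point of a far pad of $\sigma_k$, or
\item a far triangle of $\sigma_k$.
\end{enumerate}
The rays of the first kind are covered by $O(N/\xi_k)$ bands of total width $O(b)$. The far pads of $\sigma_k$ lie next to live rays of hubs, and on each wall their depths differ by $O(\xi_{r+1})$. They are therefore covered by $O(N/\xi_k)$ sets of total diameter $O(a+N\xi_1)$, which gives the same bounds for the rays of the second kind. By $(*)$, a far triangle matters only if $\sigma_i$ lies on the wall $W$ that is hit. All strips of $W$ then come after $\sigma_k$, so $\eta_W\leq\xi_k^2$. The relevant portions of these triangles are again covered by $O(N/\xi_k)$ sets of total diameter $O(a+N\xi_1)$.

All bands make an angle of at least $\theta/4$ with $\sigma_i$. A band of width $\omega$, or a set of diameter $\omega$, thus deletes copies of total length $O(\omega+\xi_i)$. Altogether we lose length $O(b+N\xi_1)$. For small $\varepsilon$, every strip keeps a copy, and the remaining axes have total length at least $2+2\gamma$. This gives the bound on the weight. The new size is $O(S/\xi_{r+1}^3)$.

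\medskip\noindent\textbf{Conditions (G1), (G2) and (G5).}
The first two follow from the construction and from (G1) and (G2) for the copies. Condition (G5) is Lemma~\ref{lem:static}(a).

\medskip\noindent\textbf{Condition (G3).}
All fixed points lie in the ground. The open cones and the main triangle of a top hub avoid the ground. By Lemma~\ref{lem:trench}(a), each of its other triangles meets the ground only near one hit point. The only fixed points there are its own pad and the blocker, which is outside the cone.

Let $z$ be a hub in a copy on $\sigma_k$. Its old triangles lie in the lens of its copy, which contains no new fixed points. Within distance $O(\xi_k)$ of $z$, all fixed points belong to copies. So by $(*)$ and (G3) for the copy, we need only consider the portion of a far triangle near its point $x$. It is near a shadow, so it contains no static post or blocker. The older copies that meet it have been deleted. The far pads of older hubs below the same wall are deeper than the whole triangle.

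\medskip\noindent\textbf{Condition (G4).}
Let $v$ be a fixed point that is not older than a hub $z$. If $z$ is a top hub, then $v$ lies in a near pad, next to a ray with some direction $\rho$. Since $m$ is odd, $-\rho$ is the bisector of a cone of $v$. By Lemma~\ref{lem:trench}(a), both $z$ and the blocker lie in the interior of this cone, and the blocker precedes $z$.

Now let $z$ belong to a copy $X$ on a strip $\sigma_i$ of a wall $W$. If $v$ is one of the original fixed points of $X$, we use (G4) for $X$. Otherwise there are two cases.

\textbf{Case (a):} Some ray of $v$ meets the lens of $X$. By (S1), $v$ is not in a near pad. By (S2) and because $m$ is odd, it is not in a far pad of $\sigma_i$. By Observation~\ref{obs:lens}, it is not in another copy on $\sigma_i$. Since $X$ was not deleted, $v$ belongs to a copy on an earlier numbered strip, and the ray is not live in that copy. As $X$ is tiny and at constant distance from $v$, every cone of $v$ that contains $z$ is bounded by this ray. Such a cone has in its interior an older post of the copy of $v$, and this post precedes $z$.

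\textbf{Case (b):} The lens of $X$ lies in the interior of one cone of $v$. If its bisector is not $n_W$, then (G5) for $X$ provides the required post. Suppose that the bisector is $n_W$. Then $v$ is neither in a lens on the line of $W$ nor in a new pad below a wall on that line. So $v$ is within distance $O(\sqrt{\xi_1})$ of a wall not collinear with $W$, and Lemma~\ref{lem:static}(c) provides the post.

\medskip\noindent\textbf{Type.}
Fix $\rho$, and consider the rays in direction $\rho$ of the objects of a copy on a strip $\sigma$. Such a ray is live in the new gadget only if it was live in the copy and the rays from $\sigma$ in direction $\rho$ escape. For hubs this holds by construction, and for fixed points by Lemma~\ref{lem:static}(b). Distinct escaping rays in direction $\rho$ lie on distinct lines, all of which meet the axis of $\Lambda$. So the strips from which they start have total width at most $w(\rho)$, measured perpendicular to $\rho$. The inherited bands therefore have total widths at most $a\,w(\rho)$ and $b\,w(\rho)$.

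The top hubs, static posts and blockers add $O(1)$ bands of width zero. The near and far pads add bands of total width $O(a+N\xi_1)=O(a)$. There are $O(N/\xi_r)$ bands in all. As $w(\rho)=\Omega(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for odd $m$]
Scaling any gadget about the origin by a factor $\delta<1$ gives a gadget of type $(1,\delta,\delta)$. Choose a constant $J$ such that $\delta=\varepsilon/(1+DJ)$ satisfies $\delta(1+\gamma)^J\geq2$. A \emph{round} scales the gadget by $\delta$ and then applies Lemma~\ref{lem:step} $J$ times. Every round passes through the same sequence of types. So it multiplies the size by a constant, and it at least doubles the weight.

Starting from Lemma~\ref{lem:base}, after $j$ rounds we have weight $\Omega(2^j)$ and size $2^{O(j)}$. We apply Lemma~\ref{lem:reduce} with the largest $j$ that it allows, which is $\Omega(\log n)$.
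\end{proof}

\section{An Even Number of Cones}

Section~\ref{sec:odd} used two facts about odd $m$: the reverse of a ray direction is a bisector, and no ray is parallel to a wall. For even $m$, a point of a pad has a ray that passes close to its owner, and the near pads of one top hub can expose another top hub. We avoid this by inserting the pads of the hubs that are absent first. The graph on the fixed vertices must then not reveal which pads came last.

\subsection{Graphs with $4k+4$ Cones}\label{sec:even}

The modifications in this subsection are made for all even $m$. They suffice when no ray is parallel to a wall, that is, when $4$ divides $m$.

The hubs are now partitioned into \emph{groups} of one or three hubs of consecutive ages. The order within a group is variable, and (G3) and (G4) are required for $z$ whenever $z$ is the newest hub of its group. A pad is \emph{private} to one hub, as before, or \emph{shared} by a group. A shared pad screens a cone of each hub of the group and is owned by the newest one. Shared pads occur only in Section~\ref{sec:two}. Two pads of a group are \emph{rivals} unless both are shared or both are private to the same hub.

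Every pad lies in the interior of its \emph{cage}, a triangle whose corners are posts older than the group. There are also two \emph{tip posts}, older than all hubs, such that in every cone with a non-vertical bisector one of them precedes all hubs. We add three conditions.
\begin{description}
\item[(E1)] Every point of a pad is shielded from every point of a rival pad, by posts older than their group.
\end{description}
In the other two, $z$ is a hub, $\rho$ is the direction of a non-horizontal live ray of $z$, and $\ell$ is any line parallel to $\rho$ within distance $1/S$ of $z$, where $S$ is the size.
\begin{description}
\item[(E2)] The line $\ell$ passes strictly between the tip posts. It misses the other hubs of the group of $z$, and the cages of all pads of this group that are not private to $z$.
\item[(E3)] Let $C$ be a cone, other than the down cone, bounded by the direction $-\rho$. Let $H$ be an open half-plane bounded by $\ell$, and let $u$ be a hub in the closure of $H$ that is older than the group of $z$. Then $H$ contains a post that is older than the group of $z$ and precedes $u$ in $C$.
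\end{description}

\begin{lemma}\label{lem:reduceeven}
Lemma~\ref{lem:reduce} holds for these gadgets and for algorithms that are not rank-aware.
\end{lemma}

\begin{proof}
After choosing the chain, make each of its hubs the newest in its group. Among the fixed vertices, this changes only the relative order of points of rival pads. By (E1), such points never choose each other. So every fixed vertex makes the same choices for all chains, and the rest of the proof applies.
\end{proof}

We call two cages \emph{separated} if no line in a ray direction meets both. Separated cages give (E1) for their pads: a point of one pad has the other cage in the interior of a single cone, and a corner of that cage precedes the whole pad inside it.

\begin{lemma}\label{lem:stepeven}
If $4$ divides $m$, then Lemmas~\ref{lem:base} and~\ref{lem:step} hold for these gadgets.
\end{lemma}

\begin{proof}
We make four changes to the construction. The three top hubs form a group, and a group counts as one object when we order a strip.

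First, whenever we screen a cone $C$ at $x$ with a private pad, we add the cage with corners
\[
x+\tau(-h\rho-\nu),\qquad x+\tau(h\rho-\nu),\qquad x+\tau(h\rho+h\nu).
\]
These posts come immediately before the group in age. They lie outside the triangle of $C$. The first replaces the blocker. It lies in the interior of the cone opposite to $C$ at every point of the pad, so it shields the pad from its owner. In the deletion rule and in the bound on the type, the corners are treated like the points of their pad.

Second, $j$ and $j^*$ in~\eqref{eq:depth} count groups. For the three hubs of a group, we increase the depths of their near or far pads by $0$, $\tau'$ and $2\tau'$, where $\tau'=\xi_{r+1}^2/S$. This is much more than $\tau$ and much less than the difference in depth between groups.

Third, we place the new tip posts very near the tips of $\Lambda$, at a common depth smaller than that of every other fixed point. They are as old as the static posts.

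Fourth, on each $W\in\{L,M,R\}$ we choose two interior points, one on each side of $W'$ and distinct from the hit points of the top hubs. These \emph{stations} count as landmarks. By avoiding finitely many more points when choosing the strips, we also ensure that a line through a station in a ray direction meets no shadow on another wall. Above each station, at height $\sqrt{\xi_1}$ over $W$, we place a \emph{guard}, which is a post as old as the static posts. The stations are at constant distance from all triangles and open cones, so the guards do not affect (G3).

With the first and third changes, the gadget of Lemma~\ref{lem:base} satisfies all conditions for some constant size. We now verify the step. Its new size is large enough that a line $\ell$ as in (E2) for the new gadget is also such a line for the copy that contains $z$.

\medskip\noindent\textbf{Condition (G3).}
The only new case concerns a far triangle and the cages of its own group for the same ray direction. By (E2), the parallel rays of the group are at least $\xi_r/S$ apart. Their points $x$ are thus $\Omega(\xi_r/S)$ apart along the wall, and differ in depth by $\tau'$ or $2\tau'$. The portion of a far triangle at these depths has diameter $O(\tau')$, so it misses the other two cages.

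\medskip\noindent\textbf{Condition (E1).}
The distances just computed show that these three cages are separated. Suppose that two rays from a point of a strip both hit. Their lines then have inclinations in $(-\theta,\theta)$, so $4$ divides $m$ and the inclinations are $\theta/2$ and $-\theta/2$. The line through the two hit points has inclination in $[-\theta,\theta]$ and is parallel to neither ray. It is therefore not in a ray direction, and the corresponding cages are separated.

Next consider a far pad of $z$ in direction $\rho$ and a rival inside the copy. A line in a ray direction that meets both cages is parallel to $\rho$ and passes within distance $O(\tau)$ of $z$, contrary to (E2). Finally, the cages of rival near pads are separated by the generic choice of the top hubs and by their different depths.

\medskip\noindent\textbf{Condition (G4).}
Private pads are shielded from their owner by their cages. This settles the top hubs. In the earlier proof, parity was used in only one other place: when $v$ belongs to a far pad, or now is a corner of its cage, whose owner $z'$ lies on the same strip as $z$. We may assume that $z'$ is in a newer group than $z$.

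Let $\rho$ be the direction of the ray of $z'$ next to $v$. By (S2), the only ray of $v$ that can meet a lens on this strip has direction $-\rho$. Its line $\ell$ passes within distance $O(\tau)$ of $z'$. By (E2) and Observation~\ref{obs:lens}, the only lens on the strip that it meets is that of $z'$. If $z$ lies in another copy, Case~(b) applies. Otherwise, a cone of $v$ that contains $z$ coincides within the lens with a closed half-plane bounded by $\ell$. Then (E3) for the copy provides the post, unless the cone is the down cone of the copy, in which case Lemma~\ref{lem:static}(c) provides it.

\medskip\noindent\textbf{Condition (E2).}
The claim about the tip posts holds because all hubs are at constant distance from the tips and $\ell$ is steeper than the sides of $\Lambda$. For a top hub, the rest follows from the generic choice. For any other hub, we need only consider the new cages of its group. They lie at constant distance from $z$, in ray directions other than $\pm\rho$, so $\ell$ misses them.

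\medskip\noindent\textbf{Condition (E3).}
The hub $u$ belongs to a copy $X$ on a wall $W$. Suppose first that $C$ has bisector $n_W$. Then $W$ is $L$ or $R$, both guards of $W$ precede $u$, and one of them lies in $H$.

Suppose that $C$ has another bisector. If $z$ belongs to $X$, use (E3) for $X$. If $\ell$ misses the lens of $X$, use (G5) for $X$. In the remaining case, (S1) shows that $z$ is not a top hub, and Observation~\ref{obs:lens} shows that its copy $X'$ is on a wall not collinear with $W$. The rays in direction $\rho$ from the strip of $X'$ escape. So $X$ lies in direction $-\rho$ from $z$, at constant distance. Both tip posts of $X'$ then precede $u$ in $C$, and by (E2) one of them lies in $H$.
\end{proof}

Theorem~\ref{thm:main} follows for $m=4k+4$ as it did for odd $m$, using Lemma~\ref{lem:reduceeven}.

\subsection{Graphs with $4k+2$ Cones}\label{sec:two}

Now $m\geq10$ and some rays are parallel to the walls. We call the two cones directly above the horizontal rays the \emph{upper} cones, and the two directly below them the \emph{lower} cones. We add two conditions.
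\begin{description}
\item[(E4)] The tip posts have equal heights and are higher than all other fixed points. Each upper cone of a point of a pad has a tip post in its interior. For each hub $z$ and each lower cone, some post that is older and lower than $z$ precedes $z$ in that cone.
\item[(E5)] Only roots have live horizontal rays. The roots in a group have equal heights, and every root is at least as high as every older root.
\end{description}
For type $(N,a,b)$ we also require that all roots have height at least $1/N$.

\begin{lemma}\label{lem:steptwo}
If $m\equiv2\pmod4$, then Lemmas~\ref{lem:base} and~\ref{lem:step} hold for these gadgets.
\end{lemma}

\begin{proof}
The gadget with one hub satisfies (E4) and (E5). For the step we use the construction of Lemma~\ref{lem:stepeven}, with two changes. The first is that the deletion rule for $\sigma_i$ ignores rays parallel to $\sigma_i$. A ray from a copy that is parallel to its own wall can meet only lenses on the same line, so the bound on the deleted length is unchanged.

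The second change concerns open cones bounded by a ray parallel to the wall. By (E5) they belong to roots of the copies. On $A$ and $B$ they stay open, and they satisfy (G3) because they lie above the $x$-axis. On $W\in\{L,M,R\}$ we screen them as follows.

Use coordinates centred at the station towards which the ray points. The first axis runs along $W$ away from $W'$, and the second points in direction $-n_W$. The hubs of a group lie on a common line parallel to $W$. Suppose that it is the $j$-th oldest of the $j^*$ groups of roots of copies on $W$. We screen their cones with one shared pad, at the point of this line with first coordinate $-\sqrt{\xi_1}(1+j/j^*)$. All these pads have the same cage. Its corners are the guard $\sqrt{\xi_1}(0,1)$ and two equally old posts at $\sqrt{\xi_1}(0,-1)$ and $\sqrt{\xi_1}(-6,-1)$.

In the next three paragraphs, heights and the words upper and lower are relative to the wall in question.

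\medskip\noindent\textbf{Condition (G3).}
The computation in the proof of Lemma~\ref{lem:trench}(b) puts the third corner of each new triangle in the interior of $Q$. So the triangle comes near the ground only along $W$, and it lies strictly above $W$. The only fixed points above $W$ and near it are guards and shared pads. Those that are older and lie in the cone are beyond the end of the triangle. The other triangles and the open cones stay away from the stations, as before.

\medskip\noindent\textbf{Condition (E1).}
The cage of a new shared pad is separated from the cages of the far pads of its group, by the choice of the strips. Consider a rival inside the copy. Its points have the shared pad in the interior of an upper cone, where a tip post of the copy precedes it, by (E4). Conversely, the cage of the rival lies in the interior of a lower cone of each point of the shared pad.

\medskip\noindent\textbf{Condition (G4).}
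Let $z$ belong to a copy $X$ on $W$, and let $v$ be a fixed point outside the lens of $X$ that is not older than $z$. Since stations are landmarks, the earlier arguments apply unless $v$ lies in a shared pad on $W$ or in another copy on the line of $W$. In both cases, the lens of $X$ lies in the interior of the union of an upper cone of $v$ and the adjacent lower cone.

If $z$ lies in the lower cone, (E4) for $X$ provides the post. Suppose that $z$ lies in the upper cone. Among the roots of the copies on $W$, newer ones are at least as high as older ones. Within a strip this follows from (E5), and between strips from $\xi_k/N>\xi_{k+1}$. A shared pad is strictly higher than its owner, so $v$ is not in a shared pad on $W$. Hence $v$ belongs to a larger copy, or to a copy on the same strip. In the latter case it is not a tip post, as those are older than all hubs of the strip. Either way, $v$ is lower than the tip posts of $X$. These lie in the interior of the upper cone, and one of them precedes $z$.

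\medskip\noindent\textbf{The other conditions.}
For (E2), the line $\ell$ misses the new shared cages by (S1). The proof of (E3) is unchanged.

The first two claims of (E4) follow from the placement of the tip posts. For the third, we use the tip posts for top hubs, and induction for hubs on $A$, $M$ and $B$. From a strip of $L$ or $R$, move downwards at an angle of $\pi/4$, to the side opposite to the given lower cone. As $\theta<\pi/4$, we reach points in the interior of the ground that are lower than the starting point and precede it. By compactness, finitely many such points suffice, and we include them among the static posts.

For (E5), the rays of cones that stay open on $L$, $M$ and $R$ escape, so they point strictly upwards. The heights of the roots on $A$ and $B$ are ordered as above. They are at least $\xi_r/N$ and less than the height of the top hubs. Finally, the rays of fixed points of copies that are parallel to their wall, and the rays from the shared pads and their cages, add $O(1)$ bands of width $O(\sqrt{\xi_1})=O(a)$ to the type.
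\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m=4k+2$]
Scaling does not restore a constant lower bound on the heights of the roots. We therefore begin each round with one extra step. We carry out the construction of Lemma~\ref{lem:steptwo} with a single copy, placed on $M$, and with $z_M$ as the only top hub. Nothing is deleted and no two strips are compared. So no assumption on the type is needed, and $\xi_1$ can be a constant. This changes the weight and the size by constant factors, and leaves one root, at constant height.

Scaling by $\delta$ now gives type $(O(1/\delta),\delta,\delta)$. With a larger constant $J$, each round again doubles the weight and multiplies the size by a constant. Lemma~\ref{lem:reduceeven} completes the proof.
\end{proof}

\section{Conclusion}

We have shown that local routing on ordered $\theta$-graphs has polynomial routing ratio for every fixed number $m\geq7$ of cones. Ordering the vertices changes the spanning ratio only slightly, but it removes the possibility of competitive routing.

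Three questions remain. First, for even $m$ our bound does not cover rank-aware algorithms, such as that of~\cite{RS25}, because the ranks reveal which hub of a group is newest. We do not know whether such an algorithm can be competitive. Second, our proof does not cover algorithms that see all vertices within two or more hops. Third, the exponent $c$ that we obtain is very small, and the true exponent is unknown.

\end{document}
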